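# The asymptotic size of optimal permutation anticodes in the infinity metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamo and Schwartz determined the largest sets of permutations of $[n]$ with $\ell_\infty$-diameter less than $d$ when $d>n/2$, and conjectured a formula for all $n$ and $d$. We show that the conjecture fails by an exponential factor. For every fixed $\lfloor n/d\rfloor$ we determine the maximum up to a factor $1+o(1)$, as the distance from $n$ to the nearest multiple of $d$ grows. We also determine the logarithmic gap to Brégman's bound asymptotically, with no restriction on $n/d$.

## 1. Introduction

Let $F(n,d)$ be the largest size of an *anticode* of diameter at most $d-1$, that is, a subset of $S_n$ in which $\max_i|\sigma(i)-\sigma'(i)|\le d-1$ for all members $\sigma,\sigma'$. Let $\mathcal M(n,d)$ be the set of $n\times n$ $(0,1)$-matrices in which the ones of each row form an interval of length $d$. The values an anticode takes at one position lie in such an interval, so
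$$F(n,d)=\max\{\operatorname{per}A:A\in\mathcal M(n,d)\}.$$
Matrices attaining this maximum are *optimal*. Logarithms are natural, and throughout
$$n=kd+r,\qquad k\ge1,\qquad 0\le r<d,\qquad s=d-r,\qquad \lambda=\frac{rs}{d}.$$
Thus $n=ks+(k+1)r$ and $\frac12\min(r,s)\le\lambda\le\min(r,s)$.

### Previous results

Tamo and Schwartz [7] proved
$$T(n,d):=(d!)^{k-1}\binom{s}{\lfloor s/2\rfloor}\Big\lfloor\frac{d+r}2\Big\rfloor!\,\Big\lceil\frac{d+r}2\Big\rceil!\ \le\ F(n,d)\ \le\ (d!)^{n/d}.\tag{1}$$
The upper bound comes from Brégman's theorem [1] and is attained when $r=0$.

The main theorem of [4] says that $F=T$ when $k=1$, and classifies the optimal matrices in that case. Adapting work of Wanless [8], that paper also gives qualitative structure results for fixed $d$ and large $n$. It conjectures that $F=T$ always (Conjecture 1 of the arXiv version).

To my knowledge, (1) is the best previous estimate for $k\ge2$. Later work such as [5] treats balls, which are particular anticodes. When $\lambda$ is bounded, the two sides of (1) differ by a bounded factor, by Stirling's formula. The order of magnitude of $F$ was therefore open only for $\lambda\to\infty$.

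### New results

Define
$$\Phi_k(r,s)=\frac{\sqrt{2\pi}\;n^{k}}{k!\,s^{k/2}\,r^{(k-1)/2}}\cdot\frac{(n/e)^n}{k^{ks}(k+1)^{(k+1)r}}.$$

**Theorem 1.** *Fix $k\geq 1$. As $\lambda\to\infty$,*
$$F(n,d)=\big(1+O_k(\lambda^{-1/5}\log\lambda)\big)\,\Phi_k(r,s).$$
*Moreover, for $1\le t\le k$, every optimal matrix has*

- *$\frac{(k+1-t)n}{k(k+1)}+o(n)$ rows starting within $o(\lambda)$ of column $(t-1)d+1$, and*
- *$\frac{tn}{k(k+1)}+o(n)$ rows starting within $o(\lambda)$ of column $(t-1)d+r+1$.*

*These account for all but $o(n)$ rows.*

For unrestricted $k$, put
$$\Delta(n,d)=\log\frac{(d!)^{n/d}}{F(n,d)},\qquad \ell_*=\sqrt{\frac{\lambda}{\log\lambda}},$$
$$E_\ell=s\,\ell\log\ell+r(\ell+1)\log(\ell+1)-(\ell d+r)\log(\ell+r/d).$$
The remainder formula for linear interpolation of $u\log u$ gives
$$E_\ell=\int_0^1\frac{\min\{su,\ r(1-u)\}}{\ell+u}\,du .$$
The numerator integrates to $\lambda/2$, so
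$$\frac{\lambda}{2(\ell+1)}\le E_\ell\le\frac\lambda{2\ell},\qquad E_1-E_2\ge\frac\lambda{12}.\tag{2}$$

**Theorem 2.** *As $\lambda\to\infty$, uniformly in $n$ and $d$,*
$$\Delta(n,d)=(1+o(1))\cdot\begin{cases}E_k+\frac k2\log\lambda,& k\le\ell_*,\\[2pt] \sqrt{\lambda\log\lambda},& k\ge\ell_*.\end{cases}$$

The conjecture would give $\Delta$ of order $\lambda$ for every $k$.

**Corollary 3.** *There is an absolute constant $\lambda_0$ such that $F(n,d)\ge e^{\lambda/13}\,T(n,d)$ whenever $k\ge2$ and $\lambda\ge\lambda_0$.*

For an explicit counterexample take $n=120$ and $d=48$. Use $40,20,20,40$ rows equal to $[1,48]$, $[25,72]$, $[49,96]$, $[73,120]$ respectively. By (6) below, the permanent is
$$\binom{24}{12}\binom{24}{8}^2(40!\,20!)^2\approx1.24\;T(120,48).$$

The conjectured value is nevertheless exact in two further residue classes.

**Proposition 4.** *If $n\equiv-1$ or $-2\pmod d$, then $F(n,d)=T(n,d)$.*

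A code $C\subseteq S_n$ of minimum distance $d$ satisfies $|C|\le n!/F(n,d)$ by [7]. If $d/n\to\delta\in(\frac1{k+1},\frac1k)$, Theorem 1 therefore gives
$$\tfrac1n\log|C|\le k\big((k+1)\delta-1\big)\log k+(k+1)(1-k\delta)\log(k+1)+o(1).$$
For every $k\ge2$ this strictly improves the rate bound obtained from $T$ in [7]. No anticode can give a better rate bound.

We do not determine the exact value of $F(n,d)$ for every pair $(n,d)$.

## 2. Preliminaries

### Residue classes

Let $A\in\mathcal M(n,d)$, with rows sorted by starting column. For $j\in\mathbb Z$, let $b_j$ be the number of rows starting in a column $\le j$. The support of column $j$ is the interval of rows
$$C_j=(b_{j-d},b_j],\qquad c_j:=|C_j|.$$
The permanent counts *matchings*: bijections $\sigma$ from columns to rows with $\sigma(j)\in C_j$. The rows in $C_j$ have all their ones in $(j-d,j+d)$. Hence $1\le c_j<2d$ if $\operatorname{per}A>0$.

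For $x\in[d]$, *class $x$* consists of the columns congruent to $x$ modulo $d$. The $r$ classes with $x\le r$ are *long* and have $k+1$ columns. The other $s$ classes are *short* and have $k$ columns.

Every row has exactly one 1 in each class, so the supports of the columns in a class partition the rows. If we keep $d'$ classes, with $n'$ columns in total, and any $n'$ rows, we obtain a matrix in $\mathcal M(n',d')$.

Expanding along a class with $h$ columns and using AM–GM gives
$$\operatorname{per}A\le\Big(\prod_{j\text{ in the class}}c_j\Big)\operatorname{per}A^-\le(n/h)^h\operatorname{per}A^-\tag{3}$$
for some $A^-\in\mathcal M(n-h,d-1)$ obtained by deleting that class and $h$ rows.

**Proof of Proposition 4.** Write $n=(k+1)d-s$ with $s\in\{1,2\}$. Then $T=s\,(d!)^{k+1}/d^s$. Fix $k,s$ and induct on $d\geq s$. For $d=s$ we have $r=0$, and (1) applies. For $d>s$, the column sums of a long class are $k+1$ integers with sum $n$. Their product is at most $d^{k+1-s}(d-1)^s$, which is the ratio of consecutive values of $T$. Now use (3). ∎

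### Brégman's function

Put $\phi(0)=0$ and $\phi(u)=\Gamma(1+u)^{1/u}$ for $u>0$. Brégman's theorem [1] says that a square $(0,1)$-matrix with row sums $u_i$ has permanent at most $\prod_i\phi(u_i)$. The same holds for column sums. For integers $u$ we have $u/e\le\phi(u)\le u$.

Let $\psi=\Gamma'/\Gamma$ and
$$f(u)=\log\phi(u)=\int_0^1\psi(1+\tau u)\,d\tau .$$
Then $f$ is increasing and concave, and $f''$ is increasing.

**Lemma 5.**

(a) *We have $uf'(u)=\psi(1+u)-f(u)=1-\bar\theta(u)$, where $0<\bar\theta(u)\le\log(1+u)/u$. Also $u^2f''(u)=-1+O(\log u/u)$ as $u\to\infty$.*

(b) *For every large integer $m$ there are $0<\alpha_m\le\log(m+1)$ and $0<\beta_m\le1$ such that $\phi(u)\le\alpha_m+\beta_mu$ for all $u\ge0$, with equality at $u=m$.*

*Proof.* Let $\theta(u)=1-u\psi'(1+u)$ and $\bar\theta(u)=\frac1u\int_0^u\theta$. From $\frac1{u+1}\le\psi'(1+u)\le\frac1{u+1/2}$ we get
$$\frac1{2u+1}\le\theta(u)\le\frac1{u+1},\qquad \frac{\log(2u+1)}{2u}\le\bar\theta(u)\le\frac{\log(u+1)}u.$$
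Since $(u^2f')'=1-\theta$, we have
$$uf'=1-\bar\theta,\qquad u^2f''=-1+2\bar\theta-\theta,\qquad u^2\phi''/\phi=\bar\theta^2-\theta .$$
This proves (a), and shows that $\phi$ is concave on some $[u_0,\infty)$.

For (b), take the tangent to $\phi$ at $m$. Its slope $\phi(m)(1-\bar\theta(m))/m$ lies in $(0,1]$. Its intercept $\phi(m)\bar\theta(m)$ is at most $\log(m+1)$ and tends to infinity. So for large $m$ the tangent also dominates $\phi$ on $[0,u_0]$. ∎

**Lemma 6.** *Let $\lambda$ be large and let $A\in\mathcal M(n,d)$ have positive permanent. Put $\bar c_j=n/(k+1)$ in long classes and $\bar c_j=n/k$ in short classes. Then, with an absolute implied constant,*
$$\log\operatorname{per}A\le nf(d)-\frac1{10d^2}\sum_j(c_j-d)^2,\tag{4}$$
$$\log\operatorname{per}A\le nf(d)-E_k+O(\log\lambda)-\frac1{10d^2}\sum_j(c_j-\bar c_j)^2.\tag{5}$$

*Proof.* We have $\log\operatorname{per}A\le\sum_j f(c_j)$, and $f''\le-1/(5d^2)$ on $(0,2d]$. Expanding about the overall mean $d$ gives (4).

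Expanding about the class means gives (5), once we show that $nf(d)-\sum_jf(\bar c_j)=E_k+O(\log\lambda)$. The left side is a Jensen gap for numbers in $[d/2,2d]$, and the corresponding gap for $\log$ is exactly $E_k$. On that interval $f''=(1+O(\log d/d))\log''$. So the two gaps differ by $O(\lambda\log d/d)=O(\log\lambda)$. ∎

### Flattening and rounding

Let $Y$ be a set of $m$ columns of a nonnegative square matrix, with all entries in these columns equal to 0 or 1. To *flatten* $Y$, take each row, with $a$ ones in $Y$ say, and replace all its entries in $Y$ by $\phi(a)/\phi(m)$.

Suppose a row had $a$ ones in $Y$ and $m-a$ ones in $Y'$, where $Y,Y'$ are disjoint $m$-sets that have both been flattened. To *round* the row is to make it all ones on one of $Y,Y'$ and all zeros on the other.

**Lemma 7.** *Let $m$ be large.*

(a) *Flattening does not decrease the permanent. It increases each row sum by at most $e\alpha_m$.*

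(b) *One of the two roundings of a row decreases the permanent by at most a factor $\omega=1+e\alpha_m/m$.*

*Proof.* (a) Expand along $Y$. An $m\times m$ submatrix with row sums $a_i$ had permanent at most $\prod\phi(a_i)$. After flattening it has exactly this permanent, since $\phi(m)^m=m!$. Lemma 5(b) gives $m\phi(a)/\phi(m)\le a+e\alpha_m$.

(b) Lemma 5(b) gives $\phi(a)+\phi(m-a)\le\phi(m)+\alpha_m\le\omega\phi(m)$. So the row is entrywise at most $\omega$ times a convex combination of its two roundings. The permanent is monotone and linear in that row. ∎

## 3. The construction

Assume $r>0$. Cut the columns into consecutive blocks $Z_0,\dots,Z_{2k}$, whose sizes $z_i$ are $r,s,r,\dots,s,r$. Call $A\in\mathcal M(n,d)$ *aligned* if every row has the form $Z_{i-1}\cup Z_i$. Let $y_i$ be the number of rows of this type $i$, for $1\le i\le2k$.

In a matching, let $a_i$ columns of $Z_i$ go to rows of type $i$. These numbers are forced by
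$$a_0=0,\qquad y_i=a_i+z_{i-1}-a_{i-1}.$$
Conversely, any integers $0\le a_i\le z_i$ with $a_0=0$ and $a_{2k}=r$ define an aligned matrix, and
$$\operatorname{per}A=\prod_{i=1}^{2k}y_i!\ \prod_{i=1}^{2k-1}\binom{z_i}{a_i}.\tag{6}$$
The columns of $Z_i$ have sum $y_i+y_{i+1}$, where $y_0=y_{2k+1}=0$. If $y_1,\dots,y_{2k}>0$, put $p_i=y_i/(y_i+y_{i+1})$. Then (6) becomes
$$\operatorname{per}A=\prod_jc_j\ \prod_{i=1}^{2k}\frac{y_i!}{y_i^{y_i}}\ \prod_{i=1}^{2k-1}\binom{z_i}{a_i}p_i^{a_i}(1-p_i)^{z_i-a_i}.\tag{7}$$

Consider the real parameters $a_i^*=p_i^*z_i$, where
$$p^*_{2t-1}=\frac{k+1-t}{k+1},\qquad p^*_{2t}=\frac tk .$$
They give
$$y^*_{2t-1}=\frac{(k+1-t)n}{k(k+1)},\qquad y^*_{2t}=\frac{tn}{k(k+1)}.$$
At these values $p_i=p_i^*$ and $c_j=\bar c_j$, so every class partitions the rows equally.

**Lemma 8.** *If $k+1\le\lambda$, the aligned matrix with $a_i=\lfloor a_i^*\rfloor$ has permanent $\Phi_k(r,s)\exp(O(k^2/\lambda))$, with an absolute implied constant.*

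*Proof.* Extend (6) and (7) to real arguments using $G(u)=\log\Gamma(1+u)$. At the starred point, each of the $O(k)$ factorials in (6) has argument at least $\lambda/(k+1)\geq1$.

Taking integer parts changes each argument by at most 1. For $u\ge1$ and $|h|\le1$ we have $G(u+h)=G(u)+h\log u+O(1/u)$. The linear terms cancel, because the coefficient of $a_i-a_i^*$ is
$$\log y_i^*-\log y_{i+1}^*-\log a_i^*+\log(z_i-a_i^*)=0 .$$
So it suffices to evaluate (7) at the starred point. By Stirling's formula, up to a factor $\exp(O(k^2/\lambda))$ the value is
$$\frac{(n/e)^n}{k^{ks}(k+1)^{(k+1)r}}\cdot\frac{\prod_{i=1}^{2k}\sqrt{2\pi y_i^*}}{\prod_{i=1}^{2k-1}\sqrt{2\pi z_ip_i^*(1-p_i^*)}}.$$
This equals $\Phi_k(r,s)$, since
$$\prod y_i^*=\frac{n^{2k}\,k!^2}{(k(k+1))^{2k}},\qquad \prod z_ip_i^*(1-p_i^*)=\frac{s^kr^{k-1}\,k!^4}{(k(k+1))^{2k}}.\qquad∎$$

Stirling's formula gives $nf(d)=n\log(d/e)+\frac n{2d}\log d+O(k)$ and $n^k/k!=d^ke^{O(k)}$. Hence
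$$nf(d)-\log\Phi_k=E_k+\frac k2\log\lambda+\frac12\Big(\frac rd\log d-\log r\Big)+O(k).\tag{8}$$
The bracket is nonpositive for $r\ge3$.

Apply Lemma 8 with $\ell$ in place of $k$, and take the direct sum with $k-\ell$ all-ones $d\times d$ blocks. Together with (5), this shows that for large $\lambda$ and all integers $1\le\ell\le\min(k,\lambda-1)$,
$$E_k-O(\log\lambda)\ \le\ \Delta(n,d)\ \le\ E_\ell+\frac\ell2\log\lambda+O(\ell),\tag{9}$$
with absolute constants.

**Proof of Corollary 3.** Since $T(n,d)=(d!)^{k-1}T(d+r,d)$, inequality (9) gives
$$\log\frac{(d!)^{n/d}}{T(n,d)}\ge\Delta(d+r,d)\ge E_1-O(\log\lambda).$$
It also gives $\Delta(n,d)\le E_2+O(\log\lambda)$. Now use (2). ∎

## 4. Proof of Theorem 1

In this section implied constants may depend on $k$. Lemma 8 gives the lower bound.

Put $\varepsilon=\lambda^{-2/5}$. Call a class *balanced* if $|c_j-\bar c_j|\le\varepsilon d$ for all its columns. By (5) and (8), a matrix with permanent at least $\Phi_k/2$ has at most
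$$N=O(\varepsilon^{-2}\log\lambda)=O(\lambda^{4/5}\log\lambda)=o(\lambda)$$
unbalanced classes. For a balanced class $x$ and $0\le t\le k$,
$$b_{x+(t-1)d}=\begin{cases}tn/(k+1)+O(\varepsilon d),&x\text{ long},\\ tn/k+O(\varepsilon d),&x\text{ short}.\end{cases}\tag{10}$$
There are balanced long classes within $N$ of both $1$ and $r$, and balanced short classes within $N$ of both $r+1$ and $d$. Taking differences in (10) for these classes proves the structural statement. It remains to prove the upper bound.

**Step 1: aligned matrices.** Take an aligned matrix of largest permanent. By Lemma 8 its permanent is at least $\Phi_k/2$. All its long classes have the same column sums, as do all its short classes. Since $N<\min(r,s)$, every class is balanced. Thus $y_i=(1+O(\varepsilon))y_i^*$ and $p_i=p_i^*+O(\varepsilon)$.

In (7), AM–GM gives $\prod c_j\le\prod\bar c_j$. Each binomial probability is at most its modal value, which is $(1+O(1/\lambda))(2\pi z_ip_i(1-p_i))^{-1/2}$. The computation in Lemma 8 now shows that every aligned matrix has permanent at most $(1+O(\varepsilon))\Phi_k(r,s)$.

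**Step 2: deleting a class.** Regard $n=ks+(k+1)r$ as a function of $r$ and $s$. Then
$$\partial_s\log\Phi_k=k\log\frac nk+\frac{k^2}n-\frac k{2s},$$
$$\partial_r\log\Phi_k=(k+1)\log\frac n{k+1}+\frac{k(k+1)}n-\frac{k-1}{2r}.$$
Integrating over a unit interval gives
$$\log\frac{\Phi_k(r,s)}{\Phi_k(r,s-1)}=k\log\frac nk-\frac{k(k+1)r}{2ns}+O(s^{-2}),$$
$$\log\frac{\Phi_k(r,s)}{\Phi_k(r-1,s)}=(k+1)\log\frac n{k+1}-\frac{k(k-1)s}{2nr}+O(r^{-2}).$$
Compare these with (3). Deleting a short class decreases $\log(\operatorname{per}/\Phi_k)$ by at most $O(\lambda/s^2)$. Deleting a long class decreases it by at most $O(\lambda/r^2)$. Both bounds are $O(1/\lambda)$.

**Step 3: reduction to $d=O(\lambda^{6/5})$.** Let $\mu=\min(r,s)$. If one kind of class has more than $\lceil\mu^{6/5}\rceil$ members, delete classes of that kind until exactly this many remain. The total loss is $O(\sum_{i>\mu^{6/5}}\mu/i^2)=O(\mu^{-1/5})$, and $\lambda$ stays in $[\mu/2,\mu]$. So we may assume $d=O(\lambda^{6/5})$.

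**Step 4: aligning.** Take an optimal $A$ and delete its unbalanced classes using (3). The loss is $O(N/\lambda)=O(\lambda^{-1/5}\log\lambda)$. Call the resulting matrix $A'$ and its blocks $Z'_i\subseteq Z_i$. Each block has at least $\lambda/2$ columns.

A non-aligned row of $A'$ contains some $Z'_i$ and meets both $Z'_{i-1}$ and $Z'_{i+1}$. Its index in $A$ therefore lies in $(b_{j'-d},b_j]$ for some $j\in Z'_{i-1}$ and $j'\in Z'_{i+1}$. By (10), there are $O(\varepsilon d)$ such rows in total.

Flatten every block, which leaves aligned rows unchanged, and round each non-aligned row. The result is aligned. By Lemma 7, the logarithm of the permanent decreases by at most
$$O(\varepsilon d\cdot\log\lambda/\lambda)=O(\lambda^{-1/5}\log\lambda).$$
Step 1, applied with the parameters of $A'$, completes the proof. ∎

## 5. Proof of Theorem 2

Write $\Lambda=\log\lambda$ and $\Delta=\Delta(n,d)$. The upper bound on $\Delta$ follows from (2) and (9) with $\ell=\min(k,\lfloor\ell_*\rfloor)$. If $k\le\lambda^{1/3}$, then $k\Lambda=o(E_k)$, and (9) also gives the lower bound.

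Assume from now on that $k>\lambda^{1/3}$. Then (9) gives $\Delta=O(\lambda^{2/3})$. Fix $0<\eta<1/2$. Every $o(1)$ below is uniform in all parameters except $\eta$. We will find a real number $0<\ell\le k+1$ such that
$$\Delta\ge(1-o(1))(1-2\eta)^2\Big(\frac\lambda{2\ell}+\frac{\ell\Lambda}2\Big).\tag{11}$$
The last factor decreases for $\ell\le\ell_*$ and has minimum $\sqrt{\lambda\Lambda}$. Also $k\to\infty$, so $E_k\sim\lambda/(2k)$. Thus (11) proves the theorem on letting $\eta\to0$.

We will set aside a small family $K$ of classes. The term $\ell\Lambda/2$ comes from balance constraints on the matching of $K$. The term $\lambda/(2\ell)$ comes from unequal column sums outside $K$.

Fix an optimal matrix $A$, and put
$$m=\lfloor\lambda/\Lambda^3\rfloor,\qquad q=\lfloor m/\Lambda^2\rfloor,\qquad d'=m+2q.$$

### Step 1: pairs of classes

Define the *energy* of class $x$ by $\kappa_x=\sum_{j\equiv x}(c_j/d-1)^2$. Call the class *regular* if $\kappa_x\le\lambda^{-1/6}$. Its columns then have $c_j=(1+o(1))d$. By (4), all but $O(\lambda^{5/6})$ classes are regular.

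Let $X$ consist of $q$ long classes of least energy and $q$ short classes of least energy. All of them are regular. Let $\kappa_L$ and $\kappa_S$ be the largest energies among its long and short members respectively, and define
$$\ell=(\sqrt{\kappa_L}+\sqrt{\kappa_S})^{-2}.$$
The sum $\sum_{j\equiv x}(c_j/d-1)$ equals $-s/d$ for a long class and $r/d$ for a short one. Cauchy–Schwarz therefore gives $\ell\le k+1$, while regularity gives $\ell\to\infty$. By Cauchy–Schwarz again,
$$r\kappa_L+s\kappa_S\ge\frac{(\sqrt{\kappa_L}+\sqrt{\kappa_S})^2}{1/r+1/s}=\frac\lambda\ell.\tag{12}$$

Divide $X$ into $q$ pairs $(x,x')$ with $x$ long and $x'$ short. For one such pair set
$$w_t=\frac{b_{x'+(t-1)d}-b_{x+(t-1)d}}d\qquad(0\le t\le k).$$
Then $w_0=0$ and $w_k=c_{x+kd}/d=1+o(1)$. The triangle inequality in $\ell_2$ gives $\sum_t(w_t-w_{t-1})^2\le1/\ell$.

Call the pair *active at $t$* if $\eta\le w_t\le1-\eta$. Let $t_1$ be the first index with $w_{t_1}>1-\eta$, and $t_0$ the last earlier index with $w_{t_0}<\eta$. The pair is active at every index strictly between them, and Cauchy–Schwarz gives $t_1-t_0\ge(1-2\eta)^2\ell$. So if $P_t$ is the number of pairs active at $t$, then
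$$\sum_{t=1}^{k-1}P_t\ge(1-o(1))(1-2\eta)^2q\ell.\tag{13}$$

### Step 2: a run of similar classes

List the regular classes outside $X$ in increasing order. From this list form at least $d/(2m)$ disjoint runs of $m$ consecutive members. For a run $Y$ and $1\le t\le k$, define a set of columns and an interval of rows by
$$Y_t=Y+(t-1)d,\qquad N_t=(b_{\min Y_t},\,b_{\max Y_t}].$$
Put $N_0=\varnothing$. For $1\le t\le k-1$, put $N_t^*=N_{t-1}\cup N_t\cup N_{t+1}$. For these $t$ the definitions give three facts:

- A row in $N_t$ has all $m$ of its $Y$-class ones in $Y_t\cup Y_{t+1}$.
- A row before $N_t$ has its $Y$-class ones in columns $\le td$. A row after $N_t$ has them in columns $>td$.
- A row outside $N_t^*$ is constant on $Y_t$ and constant on $Y_{t+1}$.

For different runs, the sets $N_t$ are disjoint subsets of $C_{td}$. Hence $|N_t|$ has mean at most $4m$ for a uniformly random run. Call $t\in[k-1]$ *good* if $|N_t^*|\le d/\Lambda^2$. By Markov's inequality, each $t$ is good with probability at least $1-12/\Lambda$. We may therefore fix $Y$ so that (13) holds with the sum restricted to good $t$.

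For good $t$, let $U_t^-$ and $U_t^+$ be the $\lfloor\eta d/4\rfloor$ rows immediately before and after $N_t$. By regularity these sets exist, every column of $Y_t$ has $U_t^-$ in its support, and every column of $Y_{t+1}$ has $U_t^+$ in its support. Say that column $j$ *straddles $t$* if
$$C_j\supseteq U_t^-\cup N_t\cup U_t^+.$$

**Claim A.** *A pair active at a good $t$ contains a column straddling $t$. The support of a straddling column lies after $N_{t-1}$ and before $N_{t+1}$.*

*Proof.* Suppose no column of class $x$ or $x'$ straddles $t$. Then there are break points $b_{x+ud}$ and $b_{x'+u'd}$ in the interval $U_t^-\cup N_t\cup U_t^+$, which has length at most $(\eta/2+o(1))d$.

In each of the two classes, consecutive break points are $(1+o(1))d$ apart. Both $b_{x+(t-1)d}$ and $b_{x'+(t-1)d}$ lie in $[b_{(t-1)d},b_{td}]$, hence within $2d$ of the endpoints of $N_t$. So $u-t$ and $u'-t$ are bounded, and $w_t$ is within $\eta/2+o(1)$ of an integer. This contradicts activity.

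If $j$ straddles $t$, then $b_{j-d}<b_{\min Y_t}$ and $b_j>b_{\max Y_t}$. Thus $\max Y_t<j<\min Y_{t+1}$, which gives the second statement. ∎

### Step 3: the rows matched to these classes

Let $K$ be the set of columns in the $d'$ classes of $X\cup Y$, and let $n'=|K|$. Let $\sigma$ be a uniformly random matching of $A$, and put $R=\sigma(K)$. For every column $j$,
$$\rho_j:=|C_j\cap R|\le2d',\tag{14}$$
since $(j-d,j+d)$ contains at most two columns of each class.

Call a good $t$ *typical* if
$$|R\cap N_t^*|\le m\Lambda^{-3/2},\qquad |R\cap U_t^-|\ge\eta m/8,\qquad |R\cap U_t^+|\ge\eta m/8.$$

**Claim B.** *Each good $t$ is typical with probability $1-o(1)$.*

*Proof.* Let $J=K\cap((t-2)d,(t+2)d]$. Then $|J|\le4d'$. The set $J$ contains $Y_t$, $Y_{t+1}$, and every column of $K$ meeting $N_t^*$.

Fix a possible value $\chi$ of $\sigma|_J$. The rows outside $\chi(J)$ have at least $\sum_{j\in J}c_j-|J|d'$ ones in $J$ altogether. Delete $J$ and $\chi(J)$, and apply Brégman's theorem by rows, using $f(d-a)\le f(d)-af'(d)$. Since $\log\operatorname{per}A=nf(d)-\Delta$ and $f'(d)\le1/d$,
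$$\log\Pr[\sigma|_J=\chi]\le\Delta+\frac{|J|d'}d-\sum_{j\in J}\big(f(d)+c_jf'(d)\big).$$
By Lemma 5(a),
$$f(d)+c_jf'(d)\ge\log d-1+\frac{c_j}d-O\Big(\frac{\log d}d\Big)\ge\log c_j-O\Big(\frac{\log d}d\Big).$$
As $\Delta=O(\lambda^{2/3})$ and $m/d\le\Lambda^{-3}$, we obtain
$$\Pr[\sigma|_J=\chi]\le e^{O(m/\Lambda^3)}\prod_{j\in J}c_j^{-1}.\tag{15}$$

Now let the columns $j\in J$ choose rows of $C_j$ independently and uniformly. The number landing in $N_t^*$ has mean $O(m/\Lambda^2)$. By Chernoff's bound it exceeds $m\Lambda^{-3/2}$ with probability at most $\exp(-m\Lambda^{-3/2})$.

The number of columns of $Y_t$ landing in $U_t^-$ has mean $(1+o(1))\eta m/4$. It is below $\eta m/8$ with probability $e^{-\Omega(\eta m)}$. The same holds for $Y_{t+1}$ and $U_t^+$. All three probabilities remain $o(1)$ after multiplication by the factor $e^{O(m/\Lambda^3)}$ in (15). ∎

Let $\mathcal T$ be the random set of typical $t$ with $P_t\ge1$. By the choice of $Y$ and Claim B,
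$$\mathbb E\sum_{t\in\mathcal T}P_t\ge(1-o(1))(1-2\eta)^2q\ell.\tag{16}$$

### Step 4: matching the columns in $K$

Let $A_R\in\mathcal M(n',d')$ be the submatrix with rows $R$ and columns $K$.

**Claim C.** *For every possible $R$,*
$$\log\operatorname{per}A_R\le n'f(d')-(1-o(1))\frac{\Lambda}{2q}\sum_{t\in\mathcal T}P_t.$$

*Proof.* In $A_R$, flatten each block $Y_u$ for which $u\in\mathcal T$ or $u-1\in\mathcal T$. Then, for each $t\in\mathcal T$, round every row of $R\cap N_t$ to $Y_t$ or $Y_{t+1}$. Only rows in $\bigcup_{t\in\mathcal T}(R\cap N_t^*)$ change, and there are at most $|\mathcal T|m\Lambda^{-3/2}$ of them. By Lemma 7 we obtain a matrix $M$ with entries in $[0,1]$ such that
$$\operatorname{per}A_R\le e^{o(|\mathcal T|)}\operatorname{per}M,\qquad \sum_{i,j}M_{ij}\le n'd'+o(m|\mathcal T|).\tag{17}$$

Each $t\in\mathcal T$ defines a *cut* of the rows. Its left side consists of the rows before $N_t$ and the rows of $N_t$ rounded to $Y_t$. These cuts are nested, so they divide $R$ into groups. No $Y$-class column of $M$ meets both sides of a cut. An $X$-class column meeting both sides of cut $t$ lies in $((t-1)d,(t+1)d]$, so there are at most $4q$ such columns.

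Write $\alpha=\alpha_{d'}$ and $\beta=\beta_{d'}$. A square matrix with entries in $[0,1]$ and column sums $v_j$ has permanent at most $\prod_j(\alpha+\beta v_j)$. To see this, replace its entries by independent Bernoulli variables with those means, apply Brégman's theorem and Lemma 5(b), and take expectations. (See Soules [6] for extensions of Brégman's bound of this kind.)

Let $v_{jH}$ be the sum of column $j$ of $M$ over the group $H$. Put $W_{jH}=\alpha+\beta v_{jH}$ if $v_{jH}>0$, and $W_{jH}=0$ otherwise. Let $W_j=\sum_HW_{jH}$. Let each column $j$ independently choose group $H$ with probability $W_{jH}/W_j$. Expanding the permanent over the groups gives
$$\operatorname{per}M\le\Pr[\mathcal E]\prod_jW_j,\tag{18}$$
where $\mathcal E$ is the event that every group $H$ is chosen exactly $|H|$ times.

By (17) and $q\alpha=o(m)$,
$$\sum_jW_j\le(n'+4q|\mathcal T|)\alpha+\beta\sum_{i,j}M_{ij}\le n'\phi(d')+o(m|\mathcal T|).$$
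Since $\phi(d')\geq m/e$, AM–GM gives
$$\prod_jW_j\le\phi(d')^{n'}e^{o(|\mathcal T|)}.\tag{19}$$

For each $t\in\mathcal T$, use Claim A to select $P_t$ columns of the $X$-classes straddling $t$. Each meets only the two groups adjacent to cut $t$. By typicality and (14), it chooses each of them with probability at least $\eta/20$.

Condition on the choices of all unselected columns. Then $\mathcal E$ prescribes, for each $t$, how many of its selected columns go left. These counts are independent sums of independent Bernoulli variables, with variances at least $\eta P_t/40$. By Fourier inversion, such a sum with variance $V$ takes any given value with probability at most
$$\frac1{2\pi}\int_{-\pi}^{\pi}e^{-V(1-\cos u)}du\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{du}{1+V(1-\cos u)}=\frac1{\sqrt{1+2V}}.$$
Combining this with (17)–(19),
$$\log\operatorname{per}A_R\le n'f(d')-\sum_{t\in\mathcal T}\Big(\tfrac12\log(1+\eta P_t/20)-o(1)\Big).$$
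Since $P_t\ge1$, the $o(1)$ can be absorbed into a factor $1-o(1)$. Since $P_t\le q$, concavity gives
$$\log(1+\eta P_t/20)\ge\frac{P_t}q\log(1+\eta q/20)=(1-o(1))\frac{P_t\Lambda}q.\qquad∎$$

Claim C and (16) give
$$\mathbb E\log\operatorname{per}A_R\le n'f(d')-(1-o(1))(1-2\eta)^2\,\frac{\ell\Lambda}2.\tag{20}$$

### Step 5: matching the columns outside $K$

Let $\mathrm H$ denote Shannon entropy. Given $\sigma|_{K^c}$, the rest of $\sigma$ is a uniform matching of $A_R$. Hence
$$\log\operatorname{per}A=\mathrm H(\sigma|_{K^c})+\mathbb E\log\operatorname{per}A_R.\tag{21}$$

We use Radhakrishnan's random-order argument [3]; see also [2]. Reveal the columns outside $K$ in a uniformly random order. For fixed $\sigma$ and $j\notin K$, the number of rows of $C_j$ still unused when $j$ is reached is uniform on $\{\rho_j+1,\dots,c_j\}$. The chain rule gives
$$\mathrm H(\sigma|_{K^c})\le\mathbb E\sum_{j\notin K}g(c_j,\rho_j),\tag{22}$$
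where
$$g(c,\rho)=\frac{\log(c!/\rho!)}{c-\rho}=\int_0^1\psi\big(1+\tau c+(1-\tau)\rho\big)\,d\tau .$$
The function $g$ is concave, so it lies below its tangent plane $\hat g$ at $(d,d')$.

*The sum of the tangent terms.* Every class partitions the rows, so
$$\sum_{j\notin K}(c_j-d)=\sum_{j\notin K}(\rho_j-d')=n'd-nd'=:D.$$
Both $n/d$ and $n'/d'$ lie in $[k,k+1]$, so $|D|\le dd'$. At $(d,d')$ we have
$$g=\frac{df(d)-d'f(d')}{d-d'},\qquad \partial_cg+\partial_\rho g=\frac{\psi(1+d)-\psi(1+d')}{d-d'}.$$
Using Lemma 5(a), we obtain
$$\sum_{j\notin K}\hat g(c_j,\rho_j)+n'f(d')-nf(d)=\frac{D}{d-d'}\big(\bar\theta(d')-\bar\theta(d)\big)=O(\Lambda).\tag{23}$$

*The gain from concavity.* Let $j\notin K$ lie in a regular class. Put
$$u=c_j/d-1,\qquad v=(\rho_j-d')/d,\qquad \zeta=\lambda^{-1/12}+(2d'+1)/d=o(1).$$
By (14), the argument of $\psi$ in the integral for $g$ is at most $d(\tau+\zeta)$, both at $(d,d')$ and at $(c_j,\rho_j)$. Since $-\psi''(y)\ge y^{-2}$, Taylor's theorem gives
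$$(\hat g-g)(c_j,\rho_j)\ge\frac12\int_0^1\frac{(\tau u+(1-\tau)v)^2}{(\tau+\zeta)^2}\,d\tau=\frac12\|uh_1+vh_2\|^2.$$
Here $h_1=\tau/(\tau+\zeta)$ and $h_2=(1-\tau)/(\tau+\zeta)$ are regarded as elements of $L^2[0,1]$. As $\zeta\to0$,
$$\|h_1\|^2\to1,\qquad \langle h_1,h_2\rangle=O(\log(1/\zeta)),\qquad \|h_2\|^2\sim1/\zeta.$$
Minimising over $v$ therefore gives
$$(\hat g-g)(c_j,\rho_j)\ge\frac{u^2}2\Big(\|h_1\|^2-\frac{\langle h_1,h_2\rangle^2}{\|h_2\|^2}\Big)=\Big(\frac12-o(1)\Big)u^2.$$

Outside $K$ there are $(1-o(1))r$ regular long classes, each of energy at least $\kappa_L$. There are also $(1-o(1))s$ regular short classes, each of energy at least $\kappa_S$. By (12), (22) and (23),
$$\mathrm H(\sigma|_{K^c})\le nf(d)-n'f(d')+O(\Lambda)-(1-o(1))\frac\lambda{2\ell}.$$
Insert this and (20) into (21). The term $O(\Lambda)$ is negligible because $\ell\to\infty$. This proves (11), and with it Theorem 2. ∎
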